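\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\Sonic}{\Gamma_{sonic}}
\newcommand{\Shock}{\Gamma_{shock}}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cE}{\mathcal E}
\newcommand{\cD}{\mathcal D}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}

\begin{document}
\title[Sharp Regularity of Regular Shock Reflection]
{Sharp Regularity of Regular Shock Reflection for Potential Flow
at the Sonic Arc and at the Reflected Shock}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{35M10, 35J70, 35R35, 35B65, 76H05, 76L05}
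\keywords{regular shock reflection, sonic arc, free boundary, optimal regularity,
degenerate elliptic equations, logarithmic asymptotics}

\begin{abstract}
We determine the exact regularity of supersonic regular shock reflection solutions
for potential flow along the whole sonic arc, including the point $P_1$ where it
meets the reflected shock. At $P_1$ the shock leaves its tangent line like
$\kappa s^{5/2}/|\log s|$, where $\kappa>0$ is an explicit function of the two
adjacent uniform states. Hence the shock is $C^{2,1/2}$ and belongs to no better
H\"older class. We also find the asymptotic form of the Hessian of the potential
at $P_1$, uniformly over all ways of approach. Away from $P_1$ the potential has a
complete expansion in $x$ and $x\log x$, where $x$ is the distance to the arc.
The coefficient of $x^3\log x$ is explicit and positive, so the Hessian is
log-Lipschitz but not Lipschitz on the subsonic side. The results hold for every
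regular reflection solution in the sense of Bae, Chen and Feldman. The three
additional hypotheses of their regularity theorem are consequences.
\end{abstract}
\maketitle

\section{Introduction}

This paper concerns the fine regularity of regular shock reflection by a wedge for
potential flow. In self-similar coordinates, the reflected shock consists of a
straight segment $P_0P_1$ and a curved part $P_1P_2$. Behind the first lies a
uniform supersonic state (2), with pseudo-potential $\varphi_2$. Behind the second
lies a subsonic region $\Omega$. The two regions are separated by an arc $P_1P_4$
of the sonic circle of state (2). The equation degenerates on this arc, and at
$P_1$ the degenerate boundary runs into the free boundary.

Global solutions were constructed by Chen-Feldman \cite{CF1,CF2}.
Bae-Chen-Feldman \cite[Theorem 4.2]{BCF} proved that the solution $\varphi$ is
$C^{2,\alpha}$, for all $\alpha<1$, up to the arc away from $P_1$, that
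$\varphi_{rr}$ jumps by $1/(\gamma+1)$ across the arc, and that $D^2\varphi$ has no
limit at $P_1$. Their theorem has three additional hypotheses: $C^{1,1}$ regularity
near the arc, a quantitative ellipticity bound, and a $C^{1,1}$ graph
representation of the shock. These were verified in \cite{CF2} for admissible
solutions, which have further monotonicity and ellipticity properties. For such
solutions the shock is $C^{2,\beta}$ at $P_1$ for all $\beta<\frac12$ (see
\cite{CF2} and \cite[Theorem 3.1]{CFX2}), and its curved part is convex
\cite{CFX1}. The $C^{2,\alpha}$ result was recently extended to perturbations with
non-uniform incoming flow by Chen-Feldman-Gao-Xiang \cite{CFGX}; see also the
review \cite{Bae}. To our knowledge, it has not been decided whether the two
H\"older thresholds are sharp or attained, nor how $D^2\varphi$ behaves at $P_1$.

We answer these questions without the three hypotheses. Let $x$ be the distance to
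the sonic circle and $y$ the polar angle. Let $\rho_j$ and $c_j$ be the density
and sound speed of state $(j)$. Theorem \ref{T1} gives a complete expansion on the
arc away from $P_1$, which begins
\[
\varphi-\varphi_2=\frac{x^2}{2(\gamma+1)}
+\frac{\gamma+4}{6(\gamma+1)^2c_2}\,x^3\log x+a_{30}(y)x^3+\cdots .
\]
Thus $\varphi$ is never $C^{2,1}$ up to the arc. Theorem \ref{T2} shows that the
curvature of the shock at distance $s$ from $P_1$ is asymptotic to
\[
\frac{\pi}{\sqrt2\,(\gamma+1)}\,\frac{\rho_2}{\rho_2-\rho_1}
\Big(\frac{p}{c_2}\Big)^{3/2}\frac{\sqrt s}{|\log s|},
\]
where $p$ is the tangential pseudo-Mach number of state (2) at $P_1$. Thus the
exponent $\frac12$ is attained and cannot be improved. The same theorem gives
$D^2\varphi$ near $P_1$ up to an error tending to zero. None of these leading
terms depends on the global solution.

The logarithm at $P_1$ comes from a resonance. In coordinates in which the shock is
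$\{z=0\}$, the main part of the equation for $u=(\gamma+1)(\varphi-\varphi_2)$ is
\begin{equation}\label{model}
\cL u=u_xu_{xx},\qquad \cL:=2x\partial_x^2-\partial_x+\partial_z^2,
\end{equation}
and the shock condition reduces to $u=0$ at leading order. The linear equation
$\cL u=0$ has the solution $x^{3/2}z$. Under the scaling $z\sim\sqrt x$ it has the
same degree as the solution $x^2/2$ of \eqref{model}. The nonlinear term therefore
changes its amplitude only slowly from scale to scale. We show that the amplitude
$e$ of $\frac13(2x)^{3/2}z$ at scale $R$ follows the law $Re'=\frac4\pi e^2$, which
forgets its initial value as $R\to0$. All pointwise bounds are obtained from
explicit barriers, which need no quantitative ellipticity. Derivative bounds are
derived afterwards.

Several tools come from earlier work. The parabolic scaling and the treatment of
the shock condition as an almost tangential one are from \cite{CF1,CF2}, and the
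use of localized barriers at the arc follows \cite{BCF}. The one-dimensional
version of \eqref{model} occurs in formal wave-front theory \cite{HK,Mo}. We
flatten the shock by a partial hodograph transform \cite{KN}, and relate $\cL$ to a
higher-dimensional Laplacian as in \cite{We}. Our gradient estimate uses the
doubling of variables of \cite{Kr,IL} in the small-perturbation spirit of
\cite{Sa}. The passage from tangential regularity to a logarithmic expansion is a
familiar scheme; cf.\ \cite{LM}.

Section 2 defines the class of solutions and reduces the problem to a local one.
Section 3 develops the estimates near the degenerate boundary and proves the
expansion on the arc. Section 4 treats the point $P_1$.

\section{Regular Reflection Solutions and Their Local Form}

\subsection{The class of solutions}
Let $\gamma\ge1$ and $a:=\gamma+1$. In the self-similar variable
$\xi\in\mathbb R^2$, potential flow is governed by
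\begin{equation}\label{pf}
\operatorname{div}(\rho D\varphi)+2\rho=0,\qquad
i(\rho)+\varphi+\tfrac12|D\varphi|^2=\text{const},
\end{equation}
where $i'(\rho)=c^2/\rho$ and $c^2=\rho^{\gamma-1}$. The uniform states $(j)$,
$j=1,2$, have the form $\varphi_j=-\frac12|\xi-O_j|^2+\text{const}$. They satisfy
$\rho_2>\rho_1$ and the Rankine-Hugoniot condition on the line
$S_1=\{\varphi_1=\varphi_2\}$, which contains $P_0P_1$. The point $O_2$ lies on the
wedge boundary. The region $\Omega$ is bounded by the arc $\Sonic=P_1P_4$ of the
circle $|\xi-O_2|=c_2$, the curved shock $\Shock=P_1P_2$, a segment $P_2P_3$ of the
symmetry axis, and the segment $P_3P_4$ of the wedge. Near $\overline{\Sonic}$ it
lies inside the circle, and $\Shock$ is a $C^1$ curve continuing $P_0P_1$ into the
disc.

\begin{definition}\label{def}
A regular reflection solution is a solution $\varphi$ of \eqref{pf} with this
configuration such that:
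\begin{enumerate}
\item[(R1)] $\varphi\in C^{1,\alpha}(\overline\Omega)\cap C^\infty(\Omega)$ for some
$\alpha\in(0,1)$, and $|D\varphi|<c$ in $\Omega$;
\item[(R2)] $\varphi=\varphi_2$ on $\Sonic$, and the normal derivative of $\varphi$
vanishes on the wedge;
\item[(R3)] $\varphi=\varphi_1$ on $\Shock$, and
$\rho D\varphi-\rho_1D\varphi_1$ is tangent to $\Shock$;
\item[(R4)] $\psi:=\varphi-\varphi_2>0$ in $\Omega$.
\end{enumerate}
\end{definition}

Every solution in the sense of \cite[Definition 4.1]{BCF} has these properties.
That definition requires $\psi\ge0$ on $\Shock$, and \cite[Lemma 4.1]{BCF} deduces
(R4). In particular, the supersonic reflection solutions of \cite{CF1,CF2} are
included. No ellipticity is assumed on $\partial\Omega$. As in \cite{BCF}, we do
not consider the cases in which state (2) is sonic or subsonic at $P_0$, where
there is no sonic arc.

Set $r=|\xi-O_2|$ and $x=c_2-r$. Let $y$ be the polar angle about $O_2$, measured
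from the wedge, and let $e_x=Dx$. Write $D(\varphi_1-\varphi_2)=J\nu$ with $J>0$
and $|\nu|=1$, and put $q_j=D\varphi_j\cdot\nu$ on $S_1$. From
$\rho_1q_1=\rho_2q_2$ we get
\[
0<q_2<q_1,\qquad J=q_1-q_2=q_1(1-\rho_1/\rho_2).
\]
The function $i(\rho)+(\rho_2q_2)^2/(2\rho^2)$ takes equal values at $\rho_1$ and
$\rho_2$. Its derivative changes sign once, from negative to positive, so it is
positive at $\rho_2$. This means $q_2<c_2$. Hence there is a unit tangent $\tau$ of
$S_1$, pointing into the disc at $P_1$, such that
\begin{equation}\label{p}
D\varphi_2(P_1)=q_2\nu+c_2p\,\tau,\qquad p:=\sqrt{1-q_2^2/c_2^2}>0 .
\end{equation}

In all proofs we translate and scale so that $O_2=0$ and $c_2=\rho_2=1$. Then
$D\varphi=D\psi-\xi$, and \eqref{pf} becomes
\begin{equation}\label{nd}
\begin{gathered}
\mathsf A:D^2\psi=0,\qquad \mathsf A=c^2I-D\varphi\otimes D\varphi,\\
c^2=1+(\gamma-1)\big(\xi\cdot D\psi-\tfrac12|D\psi|^2-\psi\big).
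\end{gathered}
\end{equation}

\subsection{The local problem}
Fix $P\in\overline{\Sonic}$. If $P\ne P_1$, let $z$ be the component of $\xi$ along
the tangent to the circle at $P$. If $P=P_4$, we also extend $\psi$ evenly across
the wedge, which is then $\{z=0\}$. If $P=P_1$, let
\[
z=\frac{\varphi_1-\varphi}{Jp}=\frac{\nu\cdot(\xi-P_1)}{p}-\frac{\psi}{Jp}.
\]
We regard $u:=a\psi$ as a function of $(x,z)$. Let $\cD$ denote a small
neighborhood of the origin in $\{x\ge0\}$ if $P\ne P_1$, and in
$\{x\ge0,\ z\ge0\}$ if $P=P_1$.

\begin{lemma}\label{local}
The function $u$ belongs to $C^{1,\alpha}(\cD)$ and satisfies $Du=0$ on $\{x=0\}$ and
\begin{equation}\label{quad}
0<u\le2x^2\qquad\text{in }\cD\cap\{x>0\}.
\end{equation}
In the interior of $\cD$ (off the wedge if $P=P_4$), it is smooth and solves
\begin{equation}\label{E}
A_{11}u_{xx}+2A_{12}u_{xz}+A_{22}u_{zz}-A_0u_x=0 .
\end{equation}
The coefficients are smooth functions of $(x,z,u,Du)$ near $0$, the matrix
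$(A_{ij})$ is positive definite along $u$ there, and
\begin{equation}\label{S}
\begin{split}
|A_{11}-2x+u_x|&\le C(x^2+|u|+|u_z|+u_x^2),\\
|A_{12}|+|A_0-1|&\le C(x+|u|+|Du|),\\
|A_{22}-1|&\le C(x+|z|+|u|+|Du|).
\end{split}
\end{equation}
If $P=P_1$, then the shock is $\{z=0\}$, and on it
\begin{equation}\label{BC}
u_x=b_1u_z+b_2u,
\end{equation}
where $b_1,b_2$ are smooth functions of $(x,u,u_z)$ and $b_1(0)=k:=q_1/p>0$.
\end{lemma}

\begin{proof}
Step 1. In $\Omega$ we have
\[
0<c^2-|D\varphi|^2=1-r^2-ar\psi_x-\tfrac a2|D\psi|^2-(\gamma-1)\psi,
\]
where $\psi_x=D\psi\cdot e_x$. Therefore
\begin{equation}\label{rad}
a\psi_x\le 2x/r .
\end{equation}
On $\Sonic$ we have $\psi=0$ and $\psi_x\ge0$, so $D\psi=0$ there.

Step 2. At $P_1$, the vectors $Dx=q_2\nu+p\tau$ and $Dz=\nu/p$ are independent. So
in all cases $(x,z)$ are $C^{1,\alpha}$ coordinates near $P$, with range $\cD$. The
point $\xi$ is a smooth function of $(x,z,u)$, and $D\psi$ is a smooth function of
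$(x,z,u,Du)$. Differentiating $a\psi=u(x,z)$ gives $aD\psi=u_xe_x+u_zDz$ and
\begin{equation}\label{hess}
aD^2\psi-u_zD^2z=u_{xx}\,e_x\otimes e_x
+u_{xz}(e_x\otimes Dz+Dz\otimes e_x)+u_{zz}\,Dz\otimes Dz+u_xD^2x .
\end{equation}
Here $D^2z$ is either $0$ or $-D^2\psi/(Jp)$. Contraction with $\mathsf A$ yields
\eqref{E}, with
\[
A_{11}=\mathsf Ae_x\cdot e_x,\quad A_{12}=\mathsf Ae_x\cdot Dz,\quad
A_{22}=\mathsf ADz\cdot Dz,\quad A_0=-\mathsf A:D^2x .
\]
When $u=0$ and $Du=0$, we have $\mathsf A=I-r^2e_x\otimes e_x$. Then
$A_{12}=O(x)$, $A_0=1/r$, and $A_{22}=1$ at $P$; at $P_1$ the last equality reads
$(1-q_2^2)/p^2=1$. Moreover,
\[
A_{11}=1-r^2-ar\psi_x+O(|\psi|+|D\psi|^2),\qquad a\psi_x=u_x+O(|u_z|).
\]
This proves \eqref{S}.

Step 3. Let $P=P_1$. By (R3), on the shock
\[
E:=(\rho_1D\varphi_1-\rho D\varphi)\cdot(J\nu-D\psi)=0 .
\]
On $\{z=0\}$, $E$ is a smooth function of $(x,u,u_x,u_z)$. It vanishes when $u=0$
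and $Du=0$, because then $\xi\in S_1$. At $P_1$ we have
$\rho_1D\varphi_1-D\varphi_2=(\rho_1-1)p\tau$, and the linearization of $\rho$ in
$D\psi$ is $-q_2\psi_\nu-p\psi_\tau$. Since $1-\rho_1=J/q_1$, the linearization of
$E$ in $D\psi$ is
\[
J\Big(-p^2\psi_\nu+p\big(q_2+\tfrac1{q_1}\big)\psi_\tau\Big)
=\frac Ja\Big(\frac{p^2}{q_1}u_x-pu_z\Big).
\]
Here we used $a\psi_\nu=q_2u_x+u_z/p$ and $a\psi_\tau=pu_x$, valid to first order.
The implicit function theorem gives \eqref{BC}. We shrink $\cD$ so that
$k/2\le b_1\le2k$.

Step 4. For $P\ne P_1$, \eqref{quad} follows by integrating \eqref{rad} along
radii. Let $P=P_1$ and $g(x)=u(x,0)$. Where $u_z\le0$, \eqref{BC} gives $g'\le Cg$.
Where $u_z>0$ and $g'>0$, we have $a\psi_x\ge(1-o(1))g'$ because $e_x\cdot\nu>0$,
so $g'\le3x$ by \eqref{rad}. Gronwall's inequality gives $g\le2x^2$ for small $x$.
Integrating \eqref{rad} along radii, starting from the arc or from the shock, gives
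the upper bound in \eqref{quad}.

Finally, suppose $g(x_0)=0$ with $x_0>0$. Then $g'(x_0)=0$, and $u_z(x_0,0)=0$ by
\eqref{BC}. By \eqref{S}, the equation is uniformly elliptic near $(x_0,0)$, which
contradicts Hopf's lemma. Hence $g>0$.
\end{proof}

For a smooth function $v$, let $\cN v$ be the left side of \eqref{E} applied to $v$,
with the coefficients evaluated at $(x,z,u,Dv)$. We will use the following
\emph{touching principle}:
\begin{quote}
$\cN v\ge0$ at an interior local maximum of $u-v$, and $\cN v\le0$ at an interior
local minimum.
\end{quote}
It holds because $Du=Dv$ at such a point and $(A_{ij})$ is positive along $u$. It
also holds on the wedge. Indeed, after making the maximum strict, add
$\epsilon|z|$ to $u-v$. Since $u\in C^1$, the maximum moves off $\{z=0\}$, and we
let $\epsilon\to0$. Minima are treated in the same way.

By \eqref{quad} and \eqref{S}, at such points $\cN v=\cL v-v_xv_{xx}+\cE$, where
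\begin{equation}\label{err}
|\cE|\le C\Big((x^2+|v_z|+v_x^2)|v_{xx}|+(x+|Dv|)(|v_{xz}|+|v_x|)
+(x+|z|+|Dv|)|v_{zz}|\Big).
\end{equation}
Throughout, $t:=\sqrt{2x}$. Thus $\partial_x=t^{-1}\partial_t$ and
\begin{equation}\label{L6}
\cL=\partial_t^2-\frac2t\partial_t+\partial_z^2,\qquad
\cL(t^3h)=t^3\Big(h_{tt}+\frac4th_t+h_{zz}\Big).
\end{equation}

\section{Regularity near the Degenerate Boundary}

\begin{theorem}[Expansion on the sonic arc]\label{T1}
Let $\varphi$ be a regular reflection solution. There are smooth functions
$a_{jl}(y)$ on $\overline{\Sonic}\setminus\{P_1\}$ such that, for all integers
$m\ge3$ and $i,i'\ge0$ and all $\epsilon>0$,
\[
\partial_x^i\partial_y^{i'}\Big(\psi-\frac{x^2}{2(\gamma+1)}
-\sum_{j=3}^m\sum_{l=0}^{j-2}a_{jl}(y)\,x^j(\log x)^l\Big)=O(x^{m+1-\epsilon-i})
\]
as $x\to0+$, locally uniformly on $\overline{\Sonic}\setminus\{P_1\}$. Moreover,
\[
a_{31}\equiv\frac{\gamma+4}{6(\gamma+1)^2c_2}.
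\]
In particular, $D^2\varphi$ is log-Lipschitz in $\Omega$ up to
$\overline{\Sonic}\setminus\{P_1\}$, and is not Lipschitz near any point of this arc.
\end{theorem}

The results of Sections 3.1--3.2 hold in each of the domains $\cD$, including the
one at $P_1$.

\subsection{Comparison with one-dimensional profiles}
For $n>0$, define
\[
U(x;n)=\frac n3\big((2x+n^2)^{3/2}-n^3\big)-n^2x,\qquad U(x;\infty)=\frac{x^2}2 .
\]
Then $U'=n(\sqrt{2x+n^2}-n)$ and $U''=n/\sqrt{2x+n^2}$. It follows that
\begin{equation}\label{U1}
(2x-U')U''=U',\quad 0<U''\le1,\quad xU''\le U'\le2xU'',\quad U\le xU'\le2U,
\end{equation}
and, for $n'\ge n$,
\begin{equation}\label{U2}
U\asymp\min(t^4,nt^3),\quad U=\tfrac13nt^3\big(1+O(n/t)\big),\quad
1\le\frac{U(x;n')}{U(x;n)}\le\frac{n'}n .
\end{equation}
Also $U\sim x^2/2$ as $x\to0$ for fixed $n$.

\begin{lemma}\label{layer}
Given $\delta\in(0,\frac14)$ and $\Lambda\ge1$, there is $\eta_0>0$ with the
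following property. Let $h\le1$, $x_1\le\eta_0h^2$, and $n\in(0,\infty]$. Suppose
that the box $\{0\le x\le x_1,\ |z-z_0|\le h\}$ lies in $\cD$ and does not meet the
shock. Write $U=U(x;n)$.
\begin{enumerate}
\item[(i)] If $u\ge(1-\delta)U$ on the side $x=x_1$, then $u\ge(1-2\delta)U$ on the
segment $z=z_0$.
\item[(ii)] If $u\le(1+\delta)U$ on the side $x=x_1$ and $u\le\Lambda U$ in the box,
then $u\le(1+2\delta)U$ on the segment $z=z_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $v=\theta U$, where
\[
\theta=1\pm\Big(2\delta+\frac{\Lambda(z-z_0)^2-Kx}{h^2}\Big),\qquad 5K\eta_0\le\delta .
\]
The upper sign is for (ii) and the lower sign for (i). Then
$\pm(\theta-1)\ge\delta$ in the box, and $\pm(v-u)\ge0$ on its boundary. If
$\pm(u-v)$ has a positive maximum, then $\theta>0$ at that point. By \eqref{U1},
\[
(2x-v_x)v_{xx}-v_x=\theta(1-\theta)U'U''-\theta\theta_x\big(2(U')^2+UU''\big)
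+\theta_x(4xU'-U)-2\theta_x^2UU'.
\]
We have $2(U')^2+UU''\le5xU'U''$, so the first term dominates the second. We also
have $4xU'-U\ge3U$ and $2|\theta_x|U'\le1$. Hence
\[
\mp\big((2x-v_x)v_{xx}-v_x\big)\ge2KU/h^2 .
\]
Next, $|\partial_x^i\partial_z^jv|\le CUx^{-i}h^{-j}$ for $i+j\le2$, and
$U\le x^2$. By \eqref{err}, $|v_{zz}|+|\cE|\le C_1U/h^2$, with $C_1$ independent of
$K$. Choosing $K=C_1$ gives $\mp\cN v>0$, contrary to the touching principle.
\end{proof}

\begin{lemma}\label{half}
As $x\to0$, $u/x^2\to\frac12$ locally uniformly in $z$ (for $z>0$, if $P=P_1$).
\end{lemma}

\begin{proof}
Fix $\delta$, a small $h$, and a small $x_1\le\eta_0h^2$. Since $u>0$ on the side
$x=x_1$, Lemma \ref{layer}(i) applies with $n$ small. It gives
$\liminf u/x^2\ge\frac12-\delta$.

For the upper bound, take $v=\frac12\theta x^2+Bx^3$, where
$\theta=1+\delta+4(z-z_0)^2/h^2$ and $B=2/x_1$. By \eqref{quad}, $v\ge u$ on the
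boundary of the box. Also
\[
(2x-v_x)v_{xx}-v_x=\theta(1-\theta)x-9(\theta-1)Bx^2-18B^2x^3\le-\delta x,
\]
and $|v_{zz}|+|\cE|\le Cx^2/h^2$ with $C$ independent of $x_1$. So $\cN v<0$ if
$x_1$ is small, and then $u\le v$. Hence $\limsup u/x^2\le\frac12(1+\delta)$. Both
bounds are locally uniform in $z_0$.
\end{proof}

\subsection{From pointwise bounds to derivative bounds}
Let $(x_0,z_0)\in\cD$, with $x_0>0$ small and $z_0$ away from the outer boundary of
$\cD$. Set
\[
\lambda=\sqrt{x_0},\qquad X=\frac x{x_0},\qquad Z=\frac{z-z_0}{\lambda},\qquad
B_j=\{j^{-1}\le X\le j,\ |Z|\le j\}\cap\cD .
\]
Let $V$ be either $0$ or one of the functions $U(\cdot;n)$. Put
$\tilde u=u/x_0^2$, $\tilde V=V/x_0^2$, and $w=\tilde u-\tilde V$, as functions of
$(X,Z)$. Note that $|D(u-V)|\asymp x_0(|w_X|+\lambda|w_Z|)$. Equation \eqref{E}
becomes
\begin{equation}\label{Es}
\mathsf a_{ij}\tilde u_{ij}=A_0\tilde u_X,\qquad
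\mathsf a_{11}=A_{11}/x_0,\quad\mathsf a_{12}=A_{12}/\lambda,\quad
\mathsf a_{22}=A_{22}.
\end{equation}
Since $X\le2X-\tilde V'\le2X$, \eqref{S} provides $\epsilon_0,C_0>0$ such that, at
interior points of $B_4$ off the wedge,
\begin{equation}\label{F}
|w_X|+\lambda|w_Z|\le\epsilon_0\quad\Longrightarrow\quad
C_0^{-1}I\le(\mathsf a_{ij})\le C_0I,\quad|\mathsf a_{ij}w_{ij}|\le C_0 .
\end{equation}

\begin{proposition}\label{reg}
For every $m$ there are $\eta,C_m>0$ with the following property. Suppose that
$x_0\le\eta$, that $|w|\le\eta$ in $B_4$, and that $|w_X|+\lambda|w_Z|\le\eta$ on
the part of the shock in $B_4$, if any. Then $\tilde u\in C^\infty(B_2)$ and
\[
\|\tilde u\|_{C^m(B_2)}\le C_m\sup_{B_4}\tilde u .
\]
\end{proposition}

\begin{proof}
Step 1. Fix $\epsilon\in(0,\epsilon_0/3)$. We claim that, for $\eta$ small,
\begin{equation}\label{grad}
|w_X|+\lambda|w_Z|\le2\epsilon\qquad\text{in }B_3 .
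\end{equation}
Let $\omega(d)=d-\frac13d^{3/2}$ for $d\le1$, and $\omega=\frac23$ for $d\ge1$. Fix
$Y_*\in B_3$. For $Y=(X,Z)$ and $Y'=(X',Z')$ in $B_4$, define
\begin{gather*}
\Phi=w(Y)-w(Y')-\epsilon\,\omega(d)-K\big(|Y-Y_*|^2+|Y'-Y_*|^2\big),\\
d=|X-X'|+|Z-Z'|/\lambda,\qquad K=300\eta .
\end{gather*}
If $\Phi\le0$, then \eqref{grad} holds at $Y_*$. Suppose instead that $\Phi$ has a
positive maximum at $(Y,Y')$. Then $0<d\le3\eta/\epsilon$, and both points are
within $\frac1{12}$ of $Y_*$.

Neither point is on the shock. Say $Y$ is; the case of $Y'$ is symmetric. If
$X\ne X'$, varying $X$ gives $|w_X(Y)|\ge\epsilon/2-K$. If $X=X'$, then $Z'>Z$, and
increasing $Z$ gives $\lambda w_Z(Y)\le-\epsilon/2+K$. Both contradict the
hypothesis when $\eta\ll\epsilon$.

If $P=P_4$, we add to $\Phi$ a very small positive multiple of the sum of the
distances of $Y$ and $Y'$ to the wedge. Since $w\in C^1$, neither point of a
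maximizing pair is then on the wedge. To see this, vary $Z$ and $Z'$ separately if
$Z\ne Z'$, and together if $Z=Z'$. Off the wedge the added term is affine, so it
does not affect what follows.

By maximality, $|w_X|+\lambda|w_Z|\le3\epsilon$ at both points, so \eqref{F}
applies. Suppose $X\ne X'$. At $Y$, write
\[
\frac{(\mathsf a_{ij})}{\mathsf a_{22}}=\mathbf m\otimes\mathbf m+\mu^2e_1\otimes e_1,
\qquad\mathbf m=\Big(\frac{\mathsf a_{12}}{\mathsf a_{22}},1\Big),\quad
\mu=\frac{\sqrt{\det(\mathsf a_{ij})}}{\mathsf a_{22}}\ge C^{-1},
\]
and define $\mathbf m',\mu'$ likewise at $Y'$. The second derivatives of $\Phi$ in
the directions $(\mathbf m,\mathbf m')$ and $(\mu e_1,-\mu'e_1)$ are nonpositive.
In both directions $Z-Z'$ is constant and $d$ is locally affine. Adding the two
inequalities and using $\omega''<0$, we get
\[
-C\le\frac{\mathsf a_{ij}w_{ij}}{\mathsf a_{22}}(Y)
-\frac{\mathsf a_{ij}w_{ij}}{\mathsf a_{22}}(Y')
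\le\epsilon\,\omega''(d)(\mu+\mu')^2+CK .
\]
Since $\omega''(d)=-\frac14d^{-1/2}$ and $d\le3\eta/\epsilon$, this fails for small
$\eta$. If $X=X'$, we exchange the roles of the two variables. The negative term
then gains a factor $\lambda^{-2}\ge1$. This proves \eqref{grad}.

Step 2. By \eqref{grad}, the equation is strictly elliptic in $B_3$. Condition
\eqref{BC} and the slip condition are smooth and oblique. So the $C^{1,\alpha}$
solution $\tilde u$ is smooth up to the shock and across the wedge, by the standard
theory of oblique derivative problems \cite{Lie}. It remains to obtain bounds
independent of $x_0$.

By \eqref{S} and \eqref{grad}, the matrix $(\mathsf a_{ij})$ differs by
$O(\epsilon+\lambda)$ from the smooth matrix
$\operatorname{diag}(2X-\tilde V',A_{22}(0,z_0,0,0))$. The boundary values
$\tilde g$ of $\tilde u$ on the shock satisfy
\begin{equation}\label{BCs}
\tilde g'=\lambda b_1\tilde u_Z+\lambda^2b_2\tilde g .
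\end{equation}
By the trace theorem,
$\|\tilde g\|_{W^{7/4,4}}\le C\|\tilde u\|_{L^\infty}+C\lambda\|\tilde u\|_{W^{2,4}}$.
Apply the local $W^{2,4}$ estimate for the Dirichlet problem \cite{ADN} to the
operator with the diagonal matrix. The perturbation of the coefficients and the
boundary data contribute $C(\epsilon+\lambda)\|\tilde u\|_{W^{2,4}}$. For small
$\epsilon$ and $\lambda$, this term is absorbed by the usual iteration over nested
boxes. Thus $\|\tilde u\|_{C^{1,1/2}}\le C\sup_{B_4}\tilde u\le C$ in $B_{5/2}$.

The coefficients $A_{11}$ and $A_{12}$ vanish when $x=u=0$ and $Du=0$. Hence all
coefficients in \eqref{Es} are smooth functions of $(X,Z,\tilde u,D\tilde u)$, with
bounds on bounded sets that are independent of $x_0$. We now apply the Schauder
estimates for the Dirichlet problem \cite[Chapter 6]{GT} successively for
$j=2,\dots,m$. At each stage, \eqref{BCs} gives
$\|\tilde g\|_{C^{j,1/2}}\le C\|\tilde u\|_{L^\infty}+C_j\lambda\|\tilde u\|_{C^{j,1/2}}$,
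and the last term is absorbed in the same way.
\end{proof}

\subsection{Proof of Theorem \ref{T1}}
There are three steps. All estimates are locally uniform in $y$.

Step 1. Put $W=a\psi/x^2-\frac12$ and $T=x\partial_x$. By Lemma \ref{half},
Proposition \ref{reg} with $V=x^2/2$, and interpolation,
\begin{equation}\label{small}
T^i(\sqrt x\,\partial_y)^jW=o(1)\quad\text{as }x\to0,\qquad\text{for all }i,j\ge0 .
\end{equation}
In polar coordinates, \eqref{nd} reads
\[
\big(c^2-(r+\psi_x)^2\big)\psi_{xx}
-\frac{2(r+\psi_x)\psi_y}{r^2}\Big(\psi_{xy}+\frac{\psi_y}r\Big)
+\Big(c^2-\frac{\psi_y^2}{r^2}\Big)\Big(\frac{\psi_{yy}}{r^2}-\frac{\psi_x}r\Big)=0 .
\]
For $\psi=x^2/(2a)$, we have $c^2-(r+\psi_x)^2=x-\gamma x^2/(2a)$ and
$c^2/r=1+2x/a+O(x^2)$. The left side is then $-(\gamma+4)x^2/(2a^2)+O(x^3)$.
Substituting $a\psi=x^2(\frac12+W)$ and dividing by $x/a$, we therefore obtain
\begin{equation}\label{W}
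\cP W:=(T+2)(T-1)W+xW_{yy}=\frac{\gamma+4}{2a}\,x+b\,(T+2)(T+1)W+x\cR,
\end{equation}
where $b=(T+2)W$. The remainder $\cR$ is a polynomial in
\[
W,\quad TW,\quad T^2W,\quad xW_{yy},\quad\sqrt x\,W_y,\quad\sqrt x\,TW_y,
\]
with coefficients smooth in $x$. It is even in the last two entries taken together,
and it vanishes when $x$ and all six entries vanish.

Step 2. Write $F\in\cO^\beta_l$ if
$T^i(\sqrt x\,\partial_y)^j\partial_y^{l'}F=O(x^\beta)$ for all $i,j\ge0$ and
$l'\le l$. Let $\cP'$ be either $\cP$ or $\cP-b(T+2)(T+1)$. We claim that
\begin{equation}\label{imp}
F=o(1)\ \text{ and }\ \cP'F\in\cO_0^{3/4}\quad\Longrightarrow\quad F\in\cO_0^{3/4}.
\end{equation}
For small $x$, the operator $\cP'$ is elliptic with negative zero-order
coefficient. Also $\cP'x^{3/4}\le-\frac12x^{3/4}$ and $\cP'(y-y_0)^2\le2x$. The
maximum principle gives $|F|\le Kx^{3/4}+K'(y-y_0)^2$ near $(0,y_0)$, if first $K'$
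and then $K$ are chosen large. So $F=O(x^{3/4})$. Interior Schauder estimates on
boxes of size $x\times\sqrt x$ give \eqref{imp}.

By \eqref{small}--\eqref{imp}, $W\in\cO_0^{3/4}$. Suppose $W\in\cO_l^{3/4}$, and
let $F=\partial_y^{l+1}W$. Then $F\in\cO_0^{1/4}$. The last two terms of \eqref{W}
lie in $\cO_l^{3/2}$, so $\cP F\in\cO_0^1$. Hence $F\in\cO_0^{3/4}$ by \eqref{imp}.
By induction, $W\in\cO^{3/4}$, where $\cO^\beta:=\bigcap_l\cO_l^\beta$.

Step 3. We now read \eqref{W} as the ordinary differential equation
\[
(T+2)(T-1)W=\frac{\gamma+4}{2a}x+F,\qquad F=-xW_{yy}+b\,(T+2)(T+1)W+x\cR\in\cO^{3/2}.
\]
For $G\in\cO^\beta$ with $\beta>1$, the function
\[
\frac13\Big(x\int_0^xs^{-2}G\,ds-x^{-2}\int_0^xsG\,ds\Big)
\]
belongs to $\cO^\beta$ and is mapped to $G$ by $(T+2)(T-1)$. The bounded solutions
of the homogeneous equation are the multiples of $x$, and $(T+2)(T-1)(x\log x)=3x$.
Therefore
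\[
W-\frac{\gamma+4}{6a}\,x\log x-h(y)x\in\cO^{3/2}
\]
for some smooth function $h$.

Write $\cO^{j-}=\bigcap_{\beta<j}\cO^\beta$. Suppose that $W-W_m\in\cO^{(m+1)-}$,
where $W_m$ is a polynomial of degree at most $m$ in $x$ and $x\log x$, with smooth
coefficients in $y$ and no constant term. This holds for $m=0$. Then, modulo
$\cO^{(m+2)-}$, $F$ is a polynomial of the same kind with terms of degrees
$2,\dots,m+1$. For $j\ge2$, the operator $(T+2)(T-1)$ is invertible on the span of
the functions $x^j(\log x)^l$, $0\le l\le j$. So the statement holds for $m+1$.

This gives the expansion, and undoing the scaling gives the factor $1/c_2$ in
$a_{31}$. Finally, $D^3\psi=O(|\log x|)$ and $\psi_{xxx}=6a_{31}\log x+O(1)$, which
proves the last assertion. \qed

\section{Optimal Regularity Where the Sonic Arc Meets the Reflected Shock}

\begin{theorem}\label{T2}
Let $\varphi$ be a regular reflection solution, and let $\nu,\tau,p$ be as in
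\eqref{p}.
\begin{enumerate}
\item[(i)] Near $P_1$, the shock $\Shock$ is the curve $P_1+s\tau+f(s)\nu$, $s\ge0$.
The function $f$ is smooth for $s>0$. For every $j\ge0$, as $s\to0+$,
\[
f^{(j)}(s)=\frac{\kappa+o(1)}{|\log s|}\,\frac{d^j}{ds^j}s^{5/2},\qquad
\kappa=\frac{2\sqrt2\,\pi}{15(\gamma+1)}\,\frac{\rho_2}{\rho_2-\rho_1}
\Big(\frac p{c_2}\Big)^{3/2}.
\]
In particular, the reflected shock $P_0P_1P_2$ is $C^{2,1/2}$ near $P_1$, and it is
not $C^{2,\beta}$ there for any $\beta>\frac12$.
\item[(ii)] Let $\vartheta\ge0$ be the angle at $O_2$ between $\xi$ and $P_1$. As
$\xi\to P_1$ in $\Omega$,
\[
D^2\varphi-D^2\varphi_2=\frac1{\gamma+1}
\Big(1+\frac{32\,x\,(\log\vartheta)^2}{\pi^2c_2\,\vartheta^2}\Big)^{-1/2}
e_x\otimes e_x+o(1),
\]
where the scalar factor is understood as $0$ when $\vartheta=0$. Moreover,
$|\psi_x|\le(1+o(1))\,x/(\gamma+1)$.
\end{enumerate}
\end{theorem}

By (ii), the limit points of $D^2\psi$ at $P_1$ are exactly the matrices
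$\sigma\,e_x\otimes e_x$ with $0\le\sigma\le1/(\gamma+1)$. The transition between
the two extreme values takes place in the layer
$x\asymp\vartheta^2/(\log\vartheta)^2$.

In the rest of the section, $P=P_1$ and $R:=\sqrt{t^2+z^2}$. Recall that
$u\le t^4/2$ by \eqref{quad}.

\subsection{A first upper bound}

\begin{lemma}\label{crude}
For every $M>0$ there is $B>0$ such that $u\le t^3(Mz+Bt^2)$ near the origin.
\end{lemma}

\begin{proof}
We work in $\{R\le R_0\}$ with barriers $v=t^3(h_0(z)+h_1(z)t^2)$, where
\[
h_0,h_1\ge0,\qquad h_1''=0,\qquad|h_0'|+R_0|h_0''|+R_0^2|h_1'|\le C .
\]
For such functions, $v_x=3h_0t+5h_1t^3$ and $v_{xx}=3h_0/t+15h_1t$. Hence
$v_xv_{xx}\ge9h_0^2$. At a positive maximum of $u-v$ we have $v\le t^4/2$, so
$v_x=O(t^2)$ and $v_{xx}=O(1)$. Also $v_z=O(t^3)$, $v_{xz}=O(t)$, and
$v_{zz}=O(t^3/R_0)$. By \eqref{err}, at such a point
\begin{equation}\label{cr}
\cN v\le\cL v-9h_0^2+C_1t^3,
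\end{equation}
with $C_1$ independent of $R_0$.

Step 1. Take $v=t^3\big(12z+(t^2-6z^2)/R_0\big)$. On $\{R=R_0\}$ we have
$v\ge t^3R_0\ge u$. By \eqref{L6}, $\cL v=-2t^3/R_0$. For small $R_0$, \eqref{cr}
therefore excludes a positive interior maximum of $u-v$. At a positive maximum on
$\{z=0\}$, we would have $u_x=v_x$ and $u_z\le v_z$. Then \eqref{BC} would give
$5t^3/R_0\le24kt^3+Ct^4$, which is false for small $R_0$. So the lemma holds with
$M=12$.

Step 2. Suppose the lemma holds for some $M\le12$, with constant $B$. Put
$\epsilon=M^2/200$ and
\[
v=t^3\Big(Mz+\epsilon\Big(-z+\frac{3zt^2-5z^3}{R_0^2}+\frac{9z^4}{R_0^3}\Big)
+B'(t^2-6z^2)\Big),
\]
where $B'\ge B$ and $6B'R_0\le\epsilon$. Then $h_0\ge(M-7\epsilon)z\ge Mz/2$, and
$C_1$ does not depend on $B'$. By \eqref{L6},
\[
\cL v=\frac{108\,\epsilon\,t^3z^2}{R_0^3}-2B't^3\le9h_0^2-2B't^3 .
\]
Choose $B'\ge C_1$ and then $R_0$ small. By \eqref{cr}, $u-v$ has no positive
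interior maximum.

On $\{z=0\}$ we have $v=B't^5\ge u$. On $\{R=R_0\}$, with $\zeta=z/R_0\in[0,1]$,
the expression multiplying $\epsilon$ equals $z(2-8\zeta^2+9\zeta^3)\ge z$. So
$v\ge t^3(Mz+Bt^2)\ge u$ there. Hence $u\le v$, and near the origin
$u\le t^3((M-\epsilon/2)z+B't^2)$. Iterating the map $M\mapsto M-M^2/400$ proves the
lemma.
\end{proof}

\subsection{The gradient on the shock}

\begin{lemma}\label{shockgrad}
For small $x$, $|Du(x,0)|\le Cx^{5/4}$.
\end{lemma}

\begin{proof}
Use the scaling of Section 3.2 at $(x_0,0)$, with $V=0$, and put
$\tilde g(X)=w(X,0)$. By Lemma \ref{crude} and (R1),
\begin{equation}\label{ap}
|w|\le C(Z+\lambda)\ \text{ in }B_4,\qquad\|\tilde g'\|_{C^\alpha}\le C\lambda^{-2}.
\end{equation}
Let $\sigma=\lambda^{1/2}$ and $N=3/\alpha$. Let $K=C\lambda$ be so large that
$K/16$ exceeds the oscillation of $\tilde g$ on $[\frac12,\frac32]$. We claim that,
for small $\lambda$ and $X,X'\in[\frac12,\frac32]$,
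\begin{equation}\label{two}
|\tilde g(X)-\tilde g(X')|-\sigma|X-X'|-K\big((X-1)^2+(X'-1)^2\big)\le\lambda^{2N}.
\end{equation}
Taking $X'=1$ and $X=1+\lambda^N$, and using \eqref{ap}, then gives
$|\tilde g'(1)|\le2\sigma$. This says $|u_x(x_0,0)|\le2x_0^{5/4}$, and \eqref{BC}
gives the bound for $u_z$.

Suppose \eqref{two} fails, and let $X_1>X'$ maximize its left side. Both points lie
in $[\frac34,\frac54]$. By \eqref{ap}, $d:=X_1-X'$ satisfies
$C^{-1}\lambda^{2N+2}\le d\le C\lambda^{1/2}$. Below we use only \eqref{F},
\eqref{BCs}, and \eqref{ap}, which are unchanged when $w$ is replaced by $-w$. So
we may assume $\tilde g(X_1)>\tilde g(X')$. With $s=X-X_1$ and
$\chi(X)=K((X-1)^2-(X_1-1)^2)$, maximality gives
\[
\tilde g(X)\le\tilde g(X_1)+\sigma(|s+d|-d)+\chi(X),\qquad
\tilde g'(X_1)=\sigma+\chi'(X_1)\ge\sigma/2 .
\]

On the rectangle $\{|s|\le\frac14,\ 0\le Z\le1\}$, consider
\begin{multline*}
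H=\tilde g(X_1)+\sigma\Big(s+2\sqrt{s^2+(Z+d)^2}-2d\Big)+\chi(X)\\
+C_1\int_0^Z\Big(2-\zeta+\sigma\log\frac{1+d}{\zeta+d}\Big)\,d\zeta .
\end{multline*}
On $\{Z=0\}$ we have $H\ge w$, with equality at $X_1$. On the other three sides,
$H\ge w$ by \eqref{ap}, if $C_1$ is large and $\lambda$ is small. Since
$\sigma\log(1/d)\to0$, we have $|H_X|\le C\sigma$ and $|H_Z|\le4C_1$. Hence
\eqref{F} applies at any interior maximum of $w-H$, and gives
\[
-C_0\le\mathsf a_{ij}H_{ij}\le\frac{C\sigma}{Z+d}+CK
-\frac{C_1}{C_0}\Big(1+\frac\sigma{Z+d}\Big).
\]
This is false for large $C_1$. Thus $w\le H$, and so $w_Z(X_1,0)\le4C_1$. By
\eqref{BCs}, $\tilde g'(X_1)\le C\lambda<\sigma/2$, a contradiction.
\end{proof}

\subsection{Logarithmic barriers}
Set
\[
\varepsilon(R)=\frac{\pi}{4\log(1/R)} .
\]

\begin{proposition}\label{asym}
As $R\to0$, for each fixed $\eta>0$,
\begin{align}
u&=\tfrac13\varepsilon(R)\,zt^3+o\big(\varepsilon(R)R^4\big)
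&&\text{uniformly in }\{t\ge\eta z\},\label{outer}\\
u&=(1+o(1))\,U\big(x;\varepsilon(z)z\big)
&&\text{uniformly in }\{0<t\le z\}.\label{inner}
\end{align}
\end{proposition}

\begin{proof}
We proceed in five steps.

Step 1. {\bf A corrector.} Let $\phi=\arctan(t/z)\in[0,\frac\pi2]$ and
$S=z^4+6z^2t^2-3t^4$, and define
\[
Q=\frac{t^4}4+\frac1{6\pi}\Big(\phi S-z^3t-\frac{17}3zt^3\Big).
\]
A direct computation gives $\cL S=0$, $\cL(zt^3)=0$, $\cL t^4=4t^2$, and
\[
R^2\cL(\phi S)=-\frac{2z^5}t+4z^3t-42zt^3,\qquad
R^2\cL(z^3t)=-\frac{2z^5}t+4z^3t+6zt^3 .
\]
Therefore
\begin{equation}\label{Q}
\cL Q=t^2-\frac8\pi\frac{zt^3}{R^2},\qquad Q=0\ \text{ on }\{z=0\}.
\end{equation}
Expanding $\phi$ at $t=0$ shows that $Q/t^4$ is a smooth function of
$\phi\in[0,\frac\pi2]$. In particular, $|Q|\le C\min(t^4,zt^3)$.

Step 2. {\bf The barriers.} Fix a small $\delta>0$. Let $\theta=1\mp\delta$ and
$\sigma=\delta/100$. Let $\beta=1$ for the upper sign and $\beta=0$ for the lower
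sign. For $R\le R_0$, define
\[
e(R)=\Big(\frac1{e_0}+\frac{4\theta}\pi\log\frac{R_0}R\Big)^{-1}\le e_0,
\qquad\text{so that}\qquad\dot e:=Re'=\frac{4\theta}\pi e^2 .
\]
With $n=e(R)z$ and $\Pi(t,n)=\frac13nt^3-\frac\theta2n^2t^2+\beta n^3t$, set
\[
v^\pm=\Pi(t,n)+e^2\big(\theta Q\pm\sigma(t^4-8Q)\big)\mp Ke\,z^2t^3 .
\]
The constant $K\ge1$ is fixed in Step 3, and $e_0$ and $KR_0$ will be small. Until
then, the constants $C$ are independent of $K$, $e_0$, and $R_0$.

In $\{0<t\le n\}$ we have
\begin{align*}
v^-&\le n^2t^2\big(\tfrac13-\tfrac12+KR_0+Ce_0^2\big)<0,\\
v^+&\ge t^4\big(\tfrac13+\tfrac12-KR_0-Ce_0^2\big)>\tfrac12t^4 .
\end{align*}
So $v^-<u<v^+$ there.

Step 3. {\bf The differential inequality.} We show that $\mp\cN v^\pm>0$ at every
interior extremum of $u-v^\pm$ in $\{t\ge n\}$. Let $\Pi_x$ and $\Pi_{xx}$ denote
derivatives at fixed $n$, and put $\mu=n/t\le1$. Then
\[
\Pi_x=nt-\theta n^2+\frac{\beta n^3}t=O(nt),\qquad
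\Pi_{xx}=\mu-\beta\mu^3=O(\mu),
\]
and
\[
(2x-\Pi_x)\Pi_{xx}-\Pi_x
=n^2\big(\theta-1+(\theta-2\beta)\mu-\theta\beta\mu^3+\beta^2\mu^4\big).
\]
For both signs, this gives
\begin{equation}\label{ode}
\mp\big((2x-\Pi_x)\Pi_{xx}-\Pi_x\big)\ge\delta e^2z^2 .
\end{equation}

When $R\partial_z$ or $R^2\partial_x$ falls on a power of $e$, it produces an extra
factor $O(e)$. Hence $v=v^\pm$ satisfies
\begin{gather*}
v_x=\Pi_x+O(e^2t^2+KRnt),\qquad v_{xx}=\Pi_{xx}+O(e^2+KR\mu),\\
v_z=O(et^3),\qquad v_{xz}=O(et),\qquad v_{zz}=O(e^2t^2+Ket^3).
\end{gather*}
Using \eqref{err} and $ez\le t$, we deduce that
\begin{equation}\label{nl}
v_xv_{xx}=\Pi_x\Pi_{xx}+O\big((e+KR)e^2R^2\big),\qquad\cE=O(et^3).
\end{equation}

By \eqref{L6}, $\cL(ezt^3)=(\ddot e+6\dot e)zt^3/R^2$ and
$\cL(ez^2t^3)=(2+O(e))et^3$. The first identity and \eqref{Q} give
\begin{align*}
\cL\big[\Pi(t,ez)\big]&=2x\Pi_{xx}-\Pi_x
+\theta e^2\Big(\frac8\pi\frac{zt^3}{R^2}-t^2\Big)+O(e^3R^2),\\
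\cL(e^2Q)&=e^2\Big(t^2-\frac8\pi\frac{zt^3}{R^2}\Big)+O(e^3R^2),\\
\cL(e^2t^4)&=4e^2t^2+O(e^3R^2).
\end{align*}
The terms of order $e^2$ in the first line cancel those of $\cL(\theta e^2Q)$. This
cancellation is what fixes the constant $4/\pi$. Combining these formulas with
\eqref{ode}, \eqref{nl}, and $zt^3/R^2\le zt$, we obtain
\[
\mp\cN v^\pm\ge\delta e^2\Big(z^2+\frac{t^2}{25}-\frac{16}{25\pi}zt\Big)
+(K-C)et^3-C(e+KR)e^2R^2 .
\]
The quadratic form in parentheses is positive definite. Fix $K\ge C$. Then there
are $e_*,R_*>0$ such that $\mp\cN v^\pm>0$ whenever $e_0\le e_*$ and $R_0\le R_*$.

Step 4. {\bf Comparison.} On $\{t=0\}$ we have $v^\pm=0=u$. On $\{z=0\}$ we have
$v^\pm=\pm\sigma e^2t^4$.

For $v^+$, take $e_0=e_*$. Since $\frac13-\frac\mu2+\mu^2\ge\frac{13}{48}$ and
$|Q|\le Czt^3$, we have
\[
v^+\ge\tfrac15e_0zt^3+\sigma e_0^2t^4\qquad\text{on }\{R=R_0,\ t\ge n\}.
\]
Apply Lemma \ref{crude} with $M=e_0/5$. Since $t/e(t)^2\le CR_0/e_0^2$ for
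$t\le R_0$, we may take $R_0$ so small that $Bt\le\sigma e(t)^2$ and
$Bt\le\sigma e_0^2$ for all such $t$. Then $u\le v^+$ on the whole boundary of
$\{R<R_0\}$.

For $v^-$, take $R_0=R_*$. On $\{R=R_0\}$,
\[
v^-\le\big(\tfrac13+KR_0\big)nt^3-\tfrac12n^2t^2+Ce_0^2t^4\le\tfrac1{10}t^4,
\qquad\text{and also}\quad v^-\le Ce_0 .
\]
By Lemma \ref{half}, $u\ge t^4/9$ on the part of this curve near $t=0$. By
\eqref{quad}, $u$ has a positive lower bound on the remaining part. So $v^-\le u$
on the whole boundary if $e_0$ is small.

Steps 2--3 and the touching principle now give $v^-\le u\le v^+$ near the origin.
For each barrier, $e(R)/\varepsilon(R)\to1/\theta$ as $R\to0$. Since $\delta$ is
arbitrary, \eqref{outer} follows. Moreover, $u\le t^4/2$ everywhere, and
$v^+\le Cezt^3$ for $n\le t\le z$. By \eqref{U2}, there is a constant $\Lambda$ such
that, near the origin,
\begin{equation}\label{lam}
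u\le\Lambda\,U\big(x;\varepsilon(z)z\big)\qquad\text{for }t\le z .
\end{equation}

Step 5. {\bf The layer.} Let $\delta>0$ be small. Take $\eta_0\le1$ from Lemma
\ref{layer}, for the constants $2\delta$ and $2\Lambda$. For $z_0\to0$, put
\[
h=\delta z_0,\qquad x_1=\eta_0h^2,\qquad U=U\big(x;\varepsilon(z_0)z_0\big).
\]
On the side $x=x_1$ of the box, $t/z_0$ is a fixed positive number. There,
\eqref{outer} and \eqref{U2} give $u/U=z/z_0+o(1)\in[1-2\delta,1+2\delta]$. By
\eqref{lam} and \eqref{U2}, $u\le2\Lambda U$ in the box. Lemma \ref{layer} yields
$|u/U-1|\le4\delta$ for $z=z_0$ and $x\le x_1$. For $z=z_0$, $x\ge x_1$, and
$t\le z_0$, \eqref{outer} gives $u/U\to1$ directly. This proves \eqref{inner}.
\end{proof}

\subsection{Proof of Theorem \ref{T2}}
There are three steps.

Step 1. Consider a sequence $(x_0,z_0)\to0$ with $x_0>0$, and use the scaling of
Section 3.2. After passing to a subsequence, one of two cases occurs.

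{\em Case 1: $z_0/\lambda\to\infty$.} Then $B_4$ does not meet the shock. Take
$V=U(\cdot;\varepsilon(z_0)z_0)$. By \eqref{inner} and \eqref{U2}, $w\to0$
uniformly in $B_4$. Proposition \ref{reg} and interpolation give
$\|\tilde u-\tilde V\|_{C^2(B_2)}\to0$.

{\em Case 2: $z_0/\lambda$ is bounded.} By \eqref{outer},
\begin{equation}\label{c2}
\frac{\tilde u}{\varepsilon(\lambda)}-\frac13(2X)^{3/2}\Big(\frac{z_0}\lambda+Z\Big)\to0
\end{equation}
uniformly in $B_4$. In particular, $\sup_{B_4}\tilde u\le C\varepsilon(\lambda)\to0$.
By Lemma \ref{shockgrad}, Proposition \ref{reg} applies with $V=0$. It bounds
$\tilde u/\varepsilon(\lambda)$ in $C^m(B_2)$ for every $m$. Hence \eqref{c2} holds
in $C^m(B_2)$ for every $m$.

Step 2. In Case 2 we have $U''(x_0;\varepsilon(z_0)z_0)\to0$, where $U(\cdot;0):=0$.
So in both cases, and hence uniformly as $(x,z)\to0$,
\begin{gather*}
u_{xx}=U''\big(x;\varepsilon(z)z\big)+o(1)
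=\Big(1+\frac{32x(\log z)^2}{\pi^2z^2}\Big)^{-1/2}+o(1),\\
|u_x|\le(1+o(1))x,\qquad u_z=o(x),\qquad|u_{xz}|+|u_{zz}|=o(1).
\end{gather*}
By \eqref{hess}, $aD^2\psi=u_{xx}\,e_x\otimes e_x+o(1)$. Also $a\psi_x=u_x+o(x)$.

The unit tangent of $\Sonic$ at $P_1$ is $p\nu-q_2\tau$, so
$z=\vartheta+O(x+\vartheta^2)$. In Case 1, $z/\vartheta\to1$. In Case 2, the
displayed factor tends to $0$, whether it is evaluated at $z$ or at $\vartheta$. We
may therefore replace $z$ by $\vartheta$. Undoing the scaling proves (ii).

Step 3. Take $z_0=0$ in \eqref{c2}, and note that
$\varepsilon(\sqrt x)=\pi/(2|\log x|)$. With $g(x)=u(x,0)$, we obtain for all
$j\ge0$
\[
\partial_x^ju_z(x,0)=\frac{\sqrt2\,\pi+o(1)}{3|\log x|}\,\frac{d^j}{dx^j}x^{3/2},
\qquad g^{(j)}(x)=O(x^{2-j}).
\]
Along the shock, $(x\partial_x)^j(b_1-k)=O(x)$ and $(x\partial_x)^jb_2=O(1)$.
Differentiating \eqref{BC} therefore gives, for $j\ge1$,
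\begin{equation}\label{g}
g^{(j)}(x)=\frac{2\sqrt2\,\pi k+o(1)}{15|\log x|}\,\frac{d^j}{dx^j}x^{5/2}.
\end{equation}
The case $j=0$ follows by integration.

On the shock, $\psi=\varphi_1-\varphi_2$. So the shock point $P_1+s\tau+f\nu$
satisfies
\[
f=\frac{g(x)}{aJ},\qquad x=1-|P_1+s\tau+f\nu| .
\]
Since $e_x\cdot\tau=p>0$ at $P_1$, the second relation determines $s$ as a smooth
function of $(x,f)$. By \eqref{g}, $\frac{d^j}{dx^j}(s-x/p)=O(x^{2-j})$ for all $j$.
The chain rule now turns \eqref{g} into the formula in (i), with
\[
\kappa=\frac{2\sqrt2\,\pi}{15a}\,\frac kJ\,p^{5/2}
=\frac{2\sqrt2\,\pi}{15a}\,\frac{p^{3/2}}{1-\rho_1}.
\]
Undoing the scaling gives the stated value of $\kappa$.

Finally, extend $f$ by zero for $s<0$, which describes the segment $P_0P_1$. Since
$f,f',f''\to0$ as $s\to0+$ and $|f'''|\le Cs^{-1/2}$, we have $f\in C^{2,1/2}$.
Since $f''(s)/s^\beta\to\infty$ for $\beta>\frac12$, no larger exponent is
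possible. \qed

\begin{corollary}
Every regular reflection solution satisfies, in a neighborhood of
$\overline{\Sonic}$, the three additional hypotheses of \cite[Theorem 4.2]{BCF}:
\begin{enumerate}
\item[(a)] $\varphi$ is $C^{1,1}$ across the sonic arc, up to the shock;
\item[(b)] $|\psi_x|\le\frac{3}{2(\gamma+1)}\,x$;
\item[(c)] $\Shock$ is a graph $y=\hat f(x)$, with $\hat f\in C^{1,1}$ and $\hat f'$
bounded below by a positive constant.
\end{enumerate}
\end{corollary}

\begin{proof}
Theorems \ref{T1} and \ref{T2}(ii) give (b) and show that $D^2\psi$ is bounded near
$\overline{\Sonic}$. Since $D\psi=0$ on the arc, (a) follows. Assertion (c) follows
from Theorem \ref{T2}(i), with $\hat f'(0)=q_2/(pc_2^2)>0$.
\end{proof}

\begin{remark}
The proofs use {\rm(R1)--(R4)} only near the point in question. They therefore
apply to other self-similar configurations in which a straight shock and the sonic
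arc of its downstream state meet in the same way, provided that {\rm(R4)} holds
nearby. For the Prandtl-Meyer configuration, $C^{2,\beta}$ regularity of the shock
at such a point is stated for $\beta<\frac12$ in \cite{BCF2}, and for all $\beta<1$
in the arXiv version of \cite{BCF3}. Wherever {\rm(R4)} holds, Theorem {\rm\ref{T2}}
shows that the correct range is $\beta\le\frac12$.
\end{remark}

\end{document}
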